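# Long-lived localization under aperiodic driving without a conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chiral conservation law is known to protect localization in a random XX chain against aperiodic driving. When potential disorder breaks this law, localization under a Thue–Morse drive of step length $T$ has been reported to last for a time $e^{C\ln^2(1/T)}$. We prove that it lasts far longer, with no symmetry at all. For any potential disorder strength and any finite-range drive operator, position moments and entanglement stay bounded, uniformly in the system size, up to times $\exp[\ln^{4-o(1)}(1/T)]$. For a small drive amplitude $A$ they stay bounded up to $\exp[\ln^{2-o(1)}(1/A)]$, at any frequency. The reason is that the logarithm of each transition amplitude performs an unbiased random walk in logarithmic time. A two-site system shows that the exponent 4 is optimal for the underlying approximate conservation laws.

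*Introduction.–* Anderson localization can coexist with fast periodic driving [1], and with certain drives containing two frequencies [2]. Drives with a continuous spectrum are much more dangerous, because they offer a resonant frequency to every pair of localized orbitals.

Zhao, Mintert, Knolle and Moessner [3] found an exception, later extended to photonic quantum walks [4]. If a chain with purely off-diagonal disorder is driven by a staggered potential, the occupation of each pair of opposite-energy orbitals is conserved, whatever the time dependence. This protection requires the absence of potential disorder and a particular drive operator. With potential disorder, their simulations of the Thue–Morse (TM) drive gave a lifetime fitted by $e^{C\ln^2(1/T)}$. That is the form of the rigorous lower bound on heating times of Mori *et al.* [5]. To our knowledge, it is also the best bound available for localized chains.

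How much of the persistence is due to the conservation law? Here we show that, for the TM drive, the logarithm of the lifetime without it is at least nearly the *square* of the known value. The frequency law fitted in Ref. [3] is therefore not the asymptotic one.

Our starting point is the behavior of a single TM-driven qubit. Nandy, Sen and Sen [6] observed that it becomes almost periodic. Pilatowsky-Cameo, Choi and Ho [7] explained this by a quasirandom walk and, using an argument of Nazarov, proved that the walk is recurrent. The statistics of the associated trigonometric products are studied in Ref. [8], and Ref. [9] transfers them to the TM trace map. The new step is quantitative control of many nonlinearly coupled walks, together with their spatial tails, in an extended system.

We first state the main theorem, then describe the mechanism and discuss the lifetime. Complete proofs are in the Supplementary Material (SM).

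*The model and main result.–* Consider free fermions on a finite interval $\Gamma\subset\mathbb Z$ containing $0$, with single-particle Hamiltonian

$$H(t)=H+Af(t)V,\qquad H=\sum_x \frac{J_x}{2}\big(|x\rangle\langle x+1|+{\rm h.c.}\big)+\sum_x h_x|x\rangle\langle x| . \tag{1}$$

The $J_x$ and the $h_x$ are two independent i.i.d. families. Their densities have compact support and bounded variation, and $J_x$ is bounded below by a positive constant. The operator $V$ is any nonrandom Hermitian matrix with $\|V\|\le1$ and finite range $r$. The TM profile is $f(t)=(-1)^{\sigma(\lfloor t/T\rfloor)}$, where $\sigma$ counts the ones in the binary expansion.

The chain of Ref. [3], with any $h_{max}>0$, is the case of uniform densities and $V=\sum_x(-1)^x|x\rangle\langle x|$.

We assume that $A$ and $T$ are positive and below an arbitrary fixed constant, and we set

$$s=\ln_+(1/A)+\ln_+^2(1/T),\qquad \tau=\exp\big(s^2/\ln^5 s\big), \tag{2}$$

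where $\ln_+=\max(\ln,0)$. Let $U(t)$ be the single-particle propagator. Let $S(t)$ be the entanglement entropy across the bond $(0,1)$, maximized over all initial states with definite site occupations.

**Theorem 1.** *For every $q\ge1$ there is a constant $C$, independent of $\Gamma$, $A$ and $T$, such that for $s\ge3$*

$$\mathbb E\sup_{0\le t\le\tau}\sum_x|x|^q\,|\langle x|U(t)|0\rangle|^2\le C,\qquad \mathbb E\sup_{0\le t\le \tau}S(t)\le C. \tag{3}$$

No disorder realizations are discarded, and the disorder may be arbitrarily weak. A high-probability version of the moment bound in any dimension is given in the SM.

*The hidden random walk.–* Put $t_n=2^nT$, $U_0=e^{-iT(H+AV)}$ and $\tilde U_0=e^{-iT(H-AV)}$. The TM recursion is $U_{n+1}=\tilde U_nU_n$, $\tilde U_{n+1}=U_n\tilde U_n$, with $U_n=U(t_n)$. In terms of $M_n=(U_n+\tilde U_n)/2$ and $D_n=(U_n-\tilde U_n)/2$, it reads

$$M_{n+1}=M_n^2-D_n^2,\qquad D_{n+1}=[M_n,D_n]. \tag{4}$$

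The matrix $D_n$ measures the departure from periodicity. When $t_n$ reaches the microscopic time scale, $D_n$ has size at most $e^{-cs}$. At high frequency this is the suppression found in Ref. [5].

Afterwards, each step multiplies a matrix element of $D_n$ by approximately $|1-e^{i\varphi_n}|$, where the relative phase $\varphi_n$ nearly doubles with each step. Bounding this factor by $2$ controls about $s$ steps and gives the known lifetime. However,

$$\int_0^{2\pi}\ln|1-e^{i\varphi}|\,d\varphi=0, \tag{5}$$

which suggests that the logarithm has no drift and needs about $s^2$ steps to climb a distance $s$.

The difficulty is that the nonlinear terms in Eq. (4) are also doubled at every step, so the true phases soon bear no relation to the unperturbed ones. We avoid following them. As long as $H$ is nearly conserved, a tiny rescaling of $H$ rotates the phases in a known way. This supplies fresh randomness at the next step, which in turn keeps $H$ nearly conserved.

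To state the outcome, let $H$ act on a finite set $\Lambda\subset\mathbb Z^d$, with $\|H\|\le C_0$. Suppose that, for fixed $p\ge1$ and $\mu>0$, its eigenvalues $E_k$ and orthonormal eigenvectors $\psi_k$ obey

$$|\Lambda|\le s^p,\qquad |E_k-E_l|\ge s^{-p}\ \ (k\ne l),\qquad |\psi_k(x)|\le s^pe^{-2\mu|x-x_k|} \tag{6}$$

for some centers $x_k$. For a matrix $X$ in the basis $\psi_k$, let $\|X\|_\mu$ be the largest row or column sum of $|X_{kl}|e^{\mu|x_k-x_l|}$, and let $X^{\rm off}$ be its off-diagonal part. Write $U^\lambda(t)$ for the propagator of $\lambda H+Af(t)V$.

**Proposition 2.** *Assume (6) and let $s$ be large. For all $\lambda\in[1,1+s^{-p}]$ outside a subset of relative measure $s^{-p}$,*

$$\|U^\lambda(t)^{\rm off}\|_\mu\le\rho:=e^{-\sqrt s/2}\qquad\text{for all }t\le\tau. \tag{7}$$

Thus every orbital occupation is approximately conserved. The disorder law is almost invariant under the rescaling, so the parameter $\lambda$ disappears from Theorem 1.

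*Prethermal lifetime.–* Ref. [3] defines the lifetime $\tau_S$ as the time at which the half-chain entropy reaches a fixed fraction of the chain length. By Eq. (3), the averaged entropy cannot do so before $\tau$, once the length exceeds a constant independent of $A$ and $T$. Hence

$$\ln\tau_S\ge c\,\frac{\ln^4(1/T)}{[\ln\ln(1/T)]^5}\quad(T\to0),\qquad \ln\tau_S\ge c\,\frac{\ln^2(1/A)}{[\ln\ln(1/A)]^5}\quad(A\to0). \tag{8}$$

The first bound needs no smallness of the amplitude. The second needs no high frequency, and it exceeds every power of $1/A$. Both are asymptotic, so they do not dispute the quality of a fit at moderate frequencies.

The power $s^2$ in Proposition 2 cannot be raised.

**Proposition 3.** *Let $H,V$ be noncommuting Hermitian $2\times2$ matrices, and fix $A>0$ and $0<\epsilon<1$. As $T\to0$, for a fraction of $\lambda\in[1,2]$ tending to one, there is an $n\le s^{2+\epsilon}$ with $|\langle\psi_1|U^\lambda(t_n)|\psi_2\rangle|\ge s^{-3}/2$.*

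Since $s^{-3}\gg\rho$, the conservation (7) for two sites typically ends at a time $\exp[\ln^{4+o(1)}(1/T)]$.

*Conclusion and Discussion.–* Localization under the TM drive survives for extremely long times with neither chiral symmetry nor a special drive operator. Compared with Ref. [3], we give up arbitrary profiles and infinite times. In return, we obtain a rigorous result for generic chains, and the exponent in the frequency dependence of the lifetime rises from 2 to 4.

Several questions remain open. Proposition 3 does not prove that the infinite chain delocalizes on this time scale. The limit $h_{max}\to0$ at fixed $A$ and $T$ is not covered, because our constants depend on $h_{max}$. Finally, our proof uses that a box has only polynomially many transitions, so it does not apply to interacting systems at finite density.

# Supplementary Material

Throughout, $s$ is large. Constants may depend on $p$, $q$, $\mu$, $r$, $d$, $C_0$, the disorder laws and the upper bound on $A$ and $T$. Sections I–III prove Proposition 2, and in them $U_n,M_n,D_n$ refer to $\lambda H+AfV$.

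## I. Initial suppression of the drive

The norm $\|\cdot\|_\mu$ is submultiplicative, dominates the operator norm, and is monotone in the moduli of the entries. Diagonal unitaries have norm one.

By (6), $|V_{kl}|\le Cs^{3p}e^{-2\mu|x_k-x_l|}$. Therefore
$$\|\lambda H\|_\mu+A\|V\|_\mu\le K:=s^{5p}.$$
Set $\rho_0=e^{-2\sqrt s/3}$ and $N=\lceil2s^2/\ln^5s\rceil$. Equation (2) implies $T\ge e^{-\sqrt s}$, so $t_N\ge\tau$.

**Lemma 1.** *Let $Z$ be diagonal with entries separated by at least $g$, and let $\|R\|_\mu\le g/20$. Then $(1+X)^{-1}(Z+R)(1+X)$ is diagonal for some $X$ with $\|X\|_\mu\le2\|R\|_\mu/g$.*

*Proof.* Take $X$ off-diagonal and let $\Delta$ be the diagonal part of $R(1+X)$. The identity $(Z+R)(1+X)=(1+X)(Z+\Delta)$ is equivalent to
$$X_{kl}=\frac{(X\Delta-R-RX)_{kl}}{Z_k-Z_l},\qquad k\neq l.$$
The right side maps the stated ball into itself, with Lipschitz constant at most $3\|R\|_\mu/g<1$. It therefore has a fixed point. ∎

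**Lemma 2.** *For each $\lambda$ there are a level $m\le2\sqrt s$ and a matrix $G$ with $\|G^{\pm1}-1\|_\mu\le\rho_0$ such that:*

*(a) each of $U_j,\tilde U_j$ ($j\le m$) and $e^{-it(\lambda H\pm AV)}$ ($t\le T$) is within $\rho_0$ of a diagonal unitary in $\|\cdot\|_\mu$;*

*(b) $\|(G^{-1}M_mG)^{\rm off}\|_\mu+\|G^{-1}D_mG\|_\mu\le e^{-s/4}$.*

*Proof.* Suppose first that $A\le e^{-s/2}$. For $t\le T$, the Dyson series gives
$$\|e^{-it(\lambda H\pm AV)}-e^{-it\lambda H}\|_\mu\le e^{TA\|V\|_\mu}-1\le e^{-s/3}.$$
Take $m=0$ and $G=1$.

Otherwise $T\le e^{-\sqrt{s/2}}$. Let $m$ be the largest integer with $t_mK\le1/4$, so that $m=\log_2(1/T)-O(\ln s)$. For $j\le m$ we have $\|M_j-1\|_\mu\le2t_jK$. Equation (4) then gives $\|D_{j+1}\|_\mu\le2^{j-m}\|D_j\|_\mu$. Since $\|D_0\|_\mu\le1$ and $1/(4\ln2)>1/3$,
$$\|D_m\|_\mu\le2^{-m(m+1)/2}\le e^{-s/3}.$$

Both $U_1$ and $\tilde U_1$ equal $e^{-2iT\lambda H}+O(T^2K^2)$. Multiplying $2^{j-1}$ such factors shows that $U_j$ and $\tilde U_j$ equal $e^{-it_j\lambda H}+O(TK)$ for $1\le j\le m$. A single full or partial step is within $O(TK)$ of the identity. This proves (a).

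The eigenvalues of $e^{-it_m\lambda H}$ are separated by at least $s^{-p}/(16K)$, because $1/8<t_mK\le1/4$. Lemma 1 diagonalizes $M_m$ by a matrix $G$ with $\|G^{\pm1}-1\|_\mu\le CTK^2s^p\le\rho_0$. This proves (b). ∎

## II. Control of the nonlinear recursion

For every $\lambda$, define $z_{n,k}(\lambda)=\langle\psi_k|U_n|\psi_k\rangle$. A *channel* is a triple $\alpha=(k,l,\pm)$ with $k\ne l$. With $\eta=s^{-4}$, put
$$g_n^\alpha(\lambda)=\ln\big(|z_{n,k}\pm z_{n,l}|+\eta\big),\qquad -4\ln s\le g_n^\alpha\le\ln3 .$$
Call $\lambda$ *$n$-quiet* if
$$\sum_{j=i}^{i'-1}g_j^\alpha(\lambda)\le s/10\qquad\text{for all }\alpha\text{ and all }0\le i<i'\le n. \tag{S1}$$
Every $\lambda$ is $0$-quiet.

**Lemma 3.** *If $n\le N$ and $\lambda$ is $n$-quiet, then $\|U^\lambda(t)^{\rm off}\|_\mu\le\rho$ for all $t\le t_n$.*

*Proof.* For $j\ge m$, write $G^{-1}M_jG=Z_j+O_j$, where $Z_j$ is diagonal with entries $\zeta_{j,k}$ and $O_j$ is off-diagonal. Put $D_j'=G^{-1}D_jG$ and $\varepsilon_j=\|O_j\|_\mu+\|D_j'\|_\mu$. Equation (4) becomes
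$$\begin{aligned}(O_{j+1})_{kl}&=(\zeta_{j,k}+\zeta_{j,l})(O_j)_{kl}+(O_j^2-D_j'^2)_{kl}\qquad(k\ne l),\\ (D'_{j+1})_{kl}&=(\zeta_{j,k}-\zeta_{j,l})(D'_j)_{kl}+[O_j,D'_j]_{kl}.\end{aligned} \tag{S2}$$
The norms of the two quadratic terms add up to at most $\varepsilon_j^2$.

We show by induction that $\varepsilon_j\le e^{-s/8}$ for $m\le j\le n$. At any level $i$ where this bound holds,
$$|\zeta_{i,k}-z_{i,k}|\le\|D_i'\|+\|G^{-1}U_iG-U_i\|\le4\rho_0\le\eta/2 .$$
Each multiplier in (S2) is then at most $e^{g_i^\alpha}$ in modulus. On the diagonal of $D_i'$ it vanishes. Iterating (S2) entry by entry, and using (S1) and Lemma 2(b), we get
$$\varepsilon_j\le e^{s/10}\Big(\varepsilon_m+\sum_{i=m}^{j-1}\varepsilon_i^2\Big)\le(N+1)\,e^{s/10-s/4}\le e^{-s/8}.$$
This closes the induction.

Consequently $U_j$ and $\tilde U_j$ are within $C\rho_0$ of a diagonal matrix of norm at most $1+4\rho_0$. Lemma 2(a) gives the same for $j<m$ and for partial steps.

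For $t\le t_n$, write $t=kT+t'$ with $k<2^n$ and $0\le t'\le T$. The binary expansion of $k$ expresses $U^\lambda(t)$ as a product of one partial step and at most $n$ factors $U_j$ or $\tilde U_j$ with $j<n$. Its off-diagonal part thus has norm at most $CN\rho_0\le\rho$. ∎

## III. Randomness of the phases

Give $I_0=[1,1+s^{-p}]$ its normalized Lebesgue measure. Let $n_1$ be the first level with $|I_0|t_{n_1}\ge s^{p+3}$. Then $n_1\le2\sqrt s$.

For $n\ge n_1$, let $\mathcal F_n$ be the partition of $I_0$ into $2^{n-n_1}$ equal intervals. Each $I\in\mathcal F_n$ satisfies
$$s^{p+3}\le|I|\,t_n\le2s^{p+3}.$$
Call $I\in\mathcal F_n$ *live* if it contains an $n$-quiet point.

**Lemma 4.** *For $n_1\le n\le N$, the average of $g_n^\alpha$ over a live interval of $\mathcal F_n$ is at most $Cs^{-2}$.*

*Proof.* Let $\lambda_0\in I$ be $n$-quiet. By Lemma 3, $\|[U^{\lambda_0}(t),H]\|\le2C_0\rho$ for $t\le t_n$.

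The unitary $U^{\lambda_0}(t)e^{-i(\lambda-\lambda_0)tH}$ solves the Schrödinger equation for parameter $\lambda$, up to the source term
$$(\lambda-\lambda_0)\,[U^{\lambda_0}(t),H]\,e^{-i(\lambda-\lambda_0)tH}.$$
Duhamel's formula therefore gives, for $\lambda\in I$,
$$z_{n,k}(\lambda)=z_{n,k}(\lambda_0)\,e^{-i(\lambda-\lambda_0)t_nE_k}+O(s^{p+3}\rho).$$
Unitarity and Lemma 3 give $1-\rho\le|z_{n,k}(\lambda_0)|\le1$.

Put $\Phi(\varphi)=\ln(|1-e^{i\varphi}|+\eta)$. For some constant phase $\varphi_0$,
$$g_n^\alpha(\lambda)=\Phi\big(\varphi_0+(\lambda-\lambda_0)t_n(E_k-E_l)\big)+O(s^{p+3}\rho/\eta).$$
By Eq. (5) and $\ln(1+u)\le\sqrt u$, the mean of $\Phi$ over a period is at most $C\sqrt\eta=Cs^{-2}$. By (6), the argument of $\Phi$ sweeps an interval of length at least $s^3$. The incomplete period thus contributes $O(s^{-3}\ln s)$. ∎

*Proof of Proposition 2.* Since $\|\partial_\lambda U_n\|\le C_0t_n$, the function $g_n^\alpha$ has Lipschitz constant at most $2C_0t_n/\eta$. With $b=\lceil(p+9)\log_2s\rceil$, it varies by at most $Cs^{-2}$ on each interval of $\mathcal F_{n+b}$.

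For $n_1\le n<N$, define
$$Y_n^\alpha=\mathbf 1_{\{\text{the }\mathcal F_n\text{-interval of }\lambda\text{ is live}\}}\Big(\mathbb E[g_n^\alpha|\mathcal F_{n+b}]-\mathbb E[g_n^\alpha|\mathcal F_n]\Big).$$
This variable is $\mathcal F_{n+b}$-measurable, has conditional mean zero given $\mathcal F_n$, and is bounded by $8\ln s$. Lemma 4 shows that
$$g_n^\alpha(\lambda)\le Y_n^\alpha(\lambda)+Cs^{-2}\qquad\text{whenever }\lambda\text{ is }n\text{-quiet}. \tag{S3}$$

Along each residue class of $n$ modulo $b$, the $Y_n^\alpha$ are martingale differences, with at most $2N/b$ terms. Apply the Azuma–Hoeffding inequality to each class with threshold $s/(20b)$. For $n_1\le i<i'\le N$, this yields
$$\mathbb P\Big(\sum_{j=i}^{i'-1}Y_j^\alpha>\frac s{20}\Big)\le b\exp\Big(-\frac{cs^2}{bN\ln^2s}\Big)\le b\,e^{-c'\ln^2s}.$$
There are at most $2s^{2p}N^2$ choices of $\alpha,i,i'$. So all these sums are at most $s/20$ outside a set of measure $s^{-p}$.

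Take $\lambda$ outside that set, and suppose it is $n$-quiet with $n<N$. It is then $j$-quiet for every $j\le n$. By (S3), any sum of $g_j^\alpha$ over consecutive levels $j\le n$ is at most
$$n_1\ln3+s/20+CNs^{-2}\le s/10 .$$
So $\lambda$ is $(n+1)$-quiet. By induction it is $N$-quiet, and Lemma 3 gives (7). ∎

## IV. From boxes to the whole chain

We use two static facts about the restriction of $H$ to an interval $\Lambda$. The first concerns the correlator $Q_\Lambda(x,y)=\sum_k|\psi_k(x)\psi_k(y)|$. For some $\mu>0$ independent of $\Lambda$,
$$\mathbb E\,Q_\Lambda(x,y)\le Ce^{-2\mu|x-y|}. \tag{S4}$$
This is the Kunz–Souillard bound [10]. Section VI gives a proof that allows variable hopping.

The second is Minami's estimate [11], applied conditionally on the hopping. An energy interval $I$ contains two or more eigenvalues with probability at most $C(|I||\Lambda|)^2$.

**Good sites.** Fix $p=2q+8$ and $L=\lceil s^2\rceil$. For $u\in\Gamma$, let $\Lambda=\Gamma\cap[u-L,u+L]$, and let $U_\Lambda$ be the propagator of $H(t)$ restricted to $\Lambda$. Call $u$ *good* if, for all $x,y\in\Lambda$ and $t\le\tau$,
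$$|\langle x|U_\Lambda(t)|y\rangle|\le Q_\Lambda(x,y)+e^{-\mu|x-y|}\le2s^pe^{-\mu|x-y|}. \tag{S5}$$
This depends only on the disorder in $\Lambda$.

**Lemma 5.** *A site is bad with probability at most $\beta=Cs^{6-p}$.*

*Proof.* By Markov's inequality and (S4), except with probability $Cs^{6-p}$ we have
$$Q_\Lambda(x,y)\le s^{p-2}e^{-2\mu|x-y|}\qquad\text{for all }x,y\in\Lambda.$$
Let $x_k$ maximize $|\psi_k|$. Then $|\psi_k(x_k)|\ge|\Lambda|^{-1/2}$, and the last condition in (6) follows. Covering the spectrum by $O(s^p)$ overlapping intervals of length $2s^{-p}$ shows that the gap condition fails with probability at most $Cs^{4-p}$.

Suppose these conditions and (7) hold, and return to the site basis. The diagonal part of $U^\lambda$ contributes at most $Q_\Lambda(x,y)$. The off-diagonal part contributes at most $s^{3p}\rho\,e^{-\mu|x-y|}\le e^{-\mu|x-y|}$. Since $Q_\Lambda$ is invariant under scaling, (S5) holds for the rescaled disorder $(\lambda J,\lambda h)$.

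By Proposition 2 and Fubini's theorem, the probability that $(\lambda J,\lambda h)$ is bad, averaged over $\lambda\in I_0$, is at most $Cs^{6-p}$. The densities have compact support and bounded variation. Hence the laws of $(J,h)$ and $(\lambda J,\lambda h)$ in $\Lambda$ differ by at most $C|\Lambda|s^{-p}$ in total variation. ∎

**A good site blocks transport.** Let $u$ be good, and let $\theta_u$ project onto $x\le u$. Let $W(t)$ be the part of $H(t)$ that couples $\Lambda$ to its complement. Let $\hat U$ be the propagator of $H(t)-W(t)$, and put $\Theta_u=\hat U\theta_u\hat U^\dagger$.

The operator $W$ commutes with $\theta_u$, and $\Theta_u-\theta_u=[\hat U,\theta_u]\hat U^\dagger$ is supported in $\Lambda$. From $\partial_t(U^\dagger\Theta_uU)=iU^\dagger[W,\Theta_u]U$ we obtain the trace-norm bound
$$\|U\theta_uU^\dagger-\Theta_u\|_1\le2\int_0^t\|W[\hat U,\theta_u]\|_1\,dt'\le C\tau s^{p+2}e^{-\mu L}\le e^{-\mu L/2}\qquad(t\le\tau). \tag{S6}$$
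The middle step uses (S5). Indeed, $W$ selects rows within $r$ of $u\pm L$, while $[\hat U,\theta_u]$ only joins opposite sides of the cut. The last step uses $\ln\tau=o(L)$.

Put $\ell=2L+1$. The sites $0,\ell,2\ell,\dots$ of $\Gamma$ have disjoint boxes, so they are good or bad independently. Let $\nu$ be the number of consecutive bad ones, starting from $0$. Then $\mathbb P(\nu\ge j)\le\beta^j$.

Set $u=\nu\ell$. Either $u$ is good, or $u$ lies beyond the end of $\Gamma$. In the second case $\theta_u=1$, and (S6) holds trivially with $\Theta_u=1$.

**Position moments.** Conjugating the Schrödinger equation by $e^{\pm x}$ gives the ballistic bound
$$|\langle x|U(t)|y\rangle|\le e^{vt-|x-y|}$$
with a constant $v$. Sites $x>2v\tau$ therefore contribute $O(1)$ to the moment.

For the remaining $x>0$, use $|\langle x|U|0\rangle|^2\le\langle x|U\theta_uU^\dagger|x\rangle$. By (S6), replacing $U\theta_uU^\dagger$ with $\Theta_u$ costs at most $(2v\tau)^qe^{-\mu L/2}\le1$. Also, $\langle x|\Theta_u|x\rangle=0$ for $x>u+L$. Using (S5) when $\nu=0$, we find
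$$\sup_{t\le\tau}\sum_{x>0}x^q|\langle x|U|0\rangle|^2\le C+\sum_{\substack{x,y\in\Lambda_0\\ y\le0<x}}x^q\big(Q_{\Lambda_0}(x,y)+e^{-\mu(x-y)}\big)+\mathbf 1_{\nu\ge1}\big((\nu+1)\ell\big)^q,$$
where $\Lambda_0$ is the box around $0$.

The sum has bounded expectation by (S4). The last term has expectation at most $C\beta\ell^q\le C$, by our choice of $p$. The sites $x<0$ are treated by reflection.

**Entanglement.** As in Ref. [12], we reduce the entropy to a one-particle estimate. Let $\Pi$ project onto the initially occupied sites, and put $\Pi_t=U\Pi U^\dagger$ and $\theta=\theta_0$. The entropy is ${\rm tr}\,h_2(\theta\Pi_t\theta)$, where the binary entropy obeys $h_2(x)\le2\sqrt{x(1-x)}$. It is therefore at most
$$2\|(1-\theta)\Pi_t\theta\|_1=\|[\Pi_t,\theta]\|_1=\|[\Pi,U^\dagger\theta U-\theta]\|_1\le\|U\theta U^\dagger-\theta\|_1 .$$
Here we used that $\Pi$ commutes with $\theta$ and that $2\Pi-1$ is unitary. The final bound does not depend on $\Pi$.

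If $\nu=0$, then (S5) and (S6) bound it by
$$1+2\sum_{\substack{x,y\in\Lambda_0\\ y\le0<x}}\big(Q_{\Lambda_0}(x,y)+e^{-\mu(x-y)}\big).$$
If $\nu\ge1$, then $\|\theta_u-\theta\|_1\le\nu\ell$ and (S6) bound it by $2(\nu+1)\ell+1$. Both contributions have bounded expectation.

This proves Theorem 1 for large $s$. For $s$ in a bounded range, $\tau$ is bounded and the ballistic bound gives (3). ∎

**Higher dimensions.** Consider the nearest-neighbor model (1) on a box in $\mathbb Z^d$, and assume (S4) for its sub-boxes. This holds at large potential disorder [13].

Proposition 2 is independent of the dimension. Lemma 5 holds with a $d$-dependent exponent in place of $6$. If the origin is good, Duhamel's formula and (S5) give
$$\|(U-\hat U)|0\rangle\|\le C\tau s^Ce^{-\mu L}.$$
Combine this with (S4), (S5) and the ballistic bound. For any $k$, a sufficiently large $p$ then gives an event of probability at least $1-Cs^{-k}$ such that the first bound in (3) holds with the expectation restricted to that event.

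## V. The two-level system

We prove Proposition 3. Traces only contribute a common phase for $n\ge1$, so take $H=E\sigma^z$ with $E>0$, and $V$ traceless.

For $n\ge1$, the matrices $U_n,\tilde U_n\in SU(2)$ have equal traces. Hence
$$M_n=w_n-i\mathbf v_n\cdot\boldsymbol\sigma,\qquad D_n=-i\mathbf d_n\cdot\boldsymbol\sigma,\qquad \mathbf v_n\perp\mathbf d_n .$$
Equation (4) gives $\mathbf v_{n+1}=2w_n\mathbf v_n$, so $\mathbf v_n=y_n\mathbf e$ with a unit vector $\mathbf e$ independent of $n$. With $\xi_n=w_n+iy_n$ and $d_n=|\mathbf d_n|$, we recover the disk map of Ref. [7]:
$$\xi_{n+1}=\xi_n^2+d_n^2,\qquad d_{n+1}=2|y_n|d_n,\qquad|\xi_n|^2=1-d_n^2 .$$
Taylor expansion gives $\mathbf e=\hat z+O(T^2)$ and $d_1\ge cT^2$. It also gives $\arg\xi_1=2\lambda ET+O(T^3)$, which may be differentiated in $\lambda$.

Let $N'=\lfloor s^{2+\epsilon}\rfloor$ and $\kappa=s^{-3}$, so that $N'\kappa\to0$. Let $\Omega$ be the set of $\lambda\in[1,2]$ with $d_n<\kappa$ for all $1\le n\le N'$. Outside $\Omega$, some $U_n$ has an off-diagonal element of modulus at least $\kappa-O(T^2)\ge\kappa/2$. It remains to show that $|\Omega|\to0$.

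Take a smooth cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For all $\lambda$, define
$$\phi_j=\chi(d_j^2/\kappa^2)\arg(1+d_j^2/\xi_j^2),\qquad \vartheta=\tfrac12\arg\xi_1+\sum_{j=1}^{N'}2^{-j-1}\phi_j .$$
Since $\|\partial_\lambda U_j\|,\|\partial_\lambda\tilde U_j\|\le Et_j$, we have $|\phi_j|\le C\kappa^2$ and $|\partial_\lambda\phi_j|\le C\kappa t_j$. Thus $\partial_\lambda\vartheta=ET(1+o(1))$ throughout $[1,2]$. On $\Omega$, the recursion gives
$$\arg\xi_n=2^n\vartheta+O(\kappa^2)\pmod{2\pi},\qquad 1\le n\le N'.$$

Let $m$ be the largest integer with $t_m(2E+A\|V\|)\le1/2$. For $1\le j\le m$ we have $w_j\ge1/2$, and hence $y_j\ge y_1\ge cT$. It follows that $d_m\ge e^{-Cs}$.

The variable $x=2^m\vartheta$ has $\lambda$-derivative of order one, so $x$ modulo $\pi$ has a bounded density. Outside a set of measure $O(N'\kappa)$, we therefore have $|\sin2^jx|\ge\kappa$ for all $j\le N'$. On the remaining part of $\Omega$, for $n\le N'-m$,
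$$0>\ln d_{m+n}=\ln d_m+\sum_{j<n}\ln|2\sin2^jx|+o(1)\ge-Cs+\sum_{j<n}\ln|\tan2^jx| .$$
The last step uses $\prod_{j<n}|2\cos2^jx|=|\sin2^nx/\sin x|\ge\kappa$.

For uniform $x$, the variables $\ln|\tan2^jx|$ form a stationary ergodic sequence of reverse martingale differences, because $\ln|\tan(x+\pi/2)|=-\ln|\tan x|$. Their variance is finite and positive. By the martingale invariance principle [14] and time reversal, their partial sums, rescaled by $\sqrt{N'}$, converge to a Brownian motion.

Since $s/\sqrt{N'}\to0$, the probability that all partial sums stay below $Cs$ tends to zero. The bounded density transfers this conclusion to $\lambda$. ∎

## VI. Static localization

For completeness we prove (S4) by the method of Ref. [10]. Fix the hoppings $a_j=J_j/2$, let $F$ be the density of $h_j$, and take $x<y$.

For an eigenvector at energy $E$, the ratios $u_j=a_j\psi(j+1)/\psi(j)$ satisfy
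$$u_{j-1}=\frac{a_{j-1}^2}{E-h_j-u_j},$$
with $u=0$ at the right end. At fixed $E$, this recursion defines $u_j$ for $j\ge x$ from the potentials to the right of $x$. Similarly, $u'=a_{x-1}\psi(x-1)/\psi(x)$ is determined by the potentials to the left.

The energy $E$ is an eigenvalue exactly when $h_x=E-u_x-u'$, apart from finitely many exceptional $E$. Changing variables with $\partial E_k/\partial h_x=|\psi_k(x)|^2$ gives
$$\mathbb E\,Q_\Lambda(x,y)=\int_{-C_0}^{C_0}dE\ \mathbb E\Big[F(E-u_x-u')\prod_{j=x}^{y-1}\frac{|u_j|}{a_j}\Big].$$

Let $f_j$ be the law of $u_j$ weighted by $\prod_{i=j}^{y-1}|u_i|/a_i$. Then $f_{j-1}=\mathcal W_{a_{j-1}}\mathcal Kf_j$, where
$$(\mathcal Kf)(w)=\int F(E-w-u)f(u)\,du,\qquad(\mathcal W_af)(u)=\frac a{|u|}f(a^2/u).$$
On $L^2(\mathbb R)$, $\mathcal W_a$ is unitary and $\mathcal K$ is a contraction. Since $f_y$ is a probability measure, $\|f_{y-1}\|_2\le\|F\|_2$. The integrand above is at most $\|F\|_2\|f_x\|_2$. So it suffices to bound $\|\mathcal K\mathcal W_a\mathcal K\|$ away from $1$, uniformly in $E$ and $a$.

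Let $\mathcal P$ project onto Fourier frequencies $|k|\le k_0$. It commutes with $\mathcal K$, and
$$\|\mathcal K(1-\mathcal P)\|\le\gamma:=\sup_{|k|\ge k_0}|\hat F(k)|<1 .$$
A unit vector in the range of $\mathcal P$ has norm at most $\sqrt{2ak_0/\pi}$ on $[-a,a]$, and $\mathcal W_a$ exchanges this interval with its complement. Hence $\|\mathcal P\mathcal W_a\mathcal P\|\le2\sqrt{2ak_0/\pi}\le1/2$ for small $k_0$.

Now let $\|f\|_2=1$. If $\|(1-\mathcal P)f\|\ge1/8$, then $\|\mathcal Kf\|^2\le1-(1-\gamma^2)/64$. Otherwise $\|\mathcal P\mathcal W_a\mathcal Kf\|\le5/8$, and
$$\|\mathcal K\mathcal W_a\mathcal Kf\|^2\le\gamma^2+(1-\gamma^2)(5/8)^2<1 .$$
This proves (S4). ∎
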